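\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\IK}{\operatorname{IK}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\allowdisplaybreaks[1]
\title[Kloosterman sums in all extension degrees]{Distinctness and algebraic degrees of Kloosterman sums in all extension degrees}
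\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We count the equalities among Kloosterman sums of fixed dimension over $\F_q$, $q=p^r$. Fisher showed that only Frobenius conjugate parameters give equal sums when $p$ is exponentially large in $r$. We prove that there are at most $q^\varepsilon$ other equalities as soon as $p$ exceeds a polynomial in $r$. For fixed $p$ and arbitrary $r$, we prove that the sums take $\gg q^{1-O(1/p)}$ distinct values, and that all but $\ll q^{1/2+O(1/p)}$ of them have the largest possible algebraic degree. The exponents $1$ and $1/2$ are optimal. The last two results also hold for inverted Kloosterman sums, under explicit conditions on $p$ that do not involve $r$. The proofs combine a power-trace expansion of the $p$-adic logarithm, valid modulo $q$, with the Weil bound for Galois rings and a multiplicity estimate in characteristic $p$.
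\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $n\ge2$ and a prime $p\ge5$. Let $q=p^r$, and let $\psi(x)=\zeta_p^{\Tr(x)}$ be the canonical additive character of $\F_q$. The $(n-1)$-dimensional Kloosterman sum and inverted Kloosterman sum with parameter $a\in\F_q^\times$ are
\[
 \Kl(a)=\sum_{x_1\cdots x_n=a}\psi(x_1+\cdots+x_n),\qquad
 \IK(a)=\sum_{\substack{x_1\cdots x_n=a\\x_1+\cdots+x_n\ne0}}\psi\!\left(\frac1{x_1+\cdots+x_n}\right),
\]
where the $x_i$ run over $\F_q^\times$. We write $S$ for either family and $\deg S(a)=[\Q(S(a)):\Q]$. If $\sigma_t$ is the automorphism $\zeta_p\mapsto\zeta_p^t$, changes of variables give
\begin{equation}\label{eq:sym}
 S(a^p)=S(a),\qquad \sigma_t\Kl(a)=\Kl(t^na),\qquad \sigma_t\IK(a)=\IK(t^{-n}a).
\end{equation}
Hence conjugate parameters give equal sums, and every degree divides
\[
 h=\frac{p-1}{\gcd(n,p-1)}.
\]
The distinctness problem asks whether there are other equalities. The degree problem asks when the degree is exactly $h$.

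Fisher~\cite{Fisher} proved that there are no other equalities among the sums $\Kl(a)$ if $p>(2n^{2r}+1)^2$, and the referee of his paper conjectured that $p\ge nr$ suffices. Wan~\cite{Wan} proved distinctness for $p\ge(r-1)n+2$, provided that $p$ divides no member of a certain list of integers depending on $n$ and $r$. He also showed that $\deg\Kl(a)=h$ if $\Tr(a)\ne0$, which leaves about $q/p$ parameters undecided. Kononen, Rinta-aho and V\"a\"an\"anen~\cite{KRV} found all the degrees in fields where distinctness holds, and Lin~\cite{Lin} extended the trace criterion to generalized sums. For inverted sums, Lin and Wan~\cite{LW} determined the degree when $r=1$ and raised the question of larger $r$. Kyselov~\cite{Kys} treated $r=2$, and $r\le5$ when $n=3$, for suitable primes $p\equiv1\pmod n$. When $r$ is large, the large sieve of Perret-Gentil~\cite{PG} gives zero-density estimates for the values of $\Kl$, with a saving of at most $q^{1/9}$.

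Thus distinctness for all primes above a bound is available only with a bound exponential in $r$, and none of these distinctness theorems applies when $r>p$. We obtain quantitative results in both missing ranges. Put
\begin{align*}
 E(q)&=\#\{(a,b)\in(\F_q^\times)^2:S(a)=S(b)\},\\
 E^*(q)&=\#\{(a,b)\in(\F_q^\times)^2:S(a)=S(b),\ a\text{ and }b\text{ not conjugate over }\F_p\},\\
 D(q)&=\#\{a\in\F_q^\times:\deg S(a)<h\}.
\end{align*}

\begin{theorem}[Polynomial range]\label{thm:poly}
Let $S=\Kl$ and $0<\varepsilon\le1$. If $p\ge(3r)^{64n/\varepsilon^2}$, then
\[
 E^*(q)\le q^{\varepsilon}.
\]
\end{theorem}
In particular, with at most $q^\varepsilon$ exceptions, the value $\Kl(a)$ determines the Frobenius orbit of $a$.

The second theorem places no restriction on $r$. Let $H_n=1+\frac12+\cdots+\frac1n$ and $A_n=n!\,(n-2H_n)$. Then $A_2=-2$, $A_3=A_4=-4$, and $A_n$ is a positive integer for $n\ge5$.

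\begin{theorem}[All extension degrees]\label{thm:all}
Suppose that
\begin{equation}\label{eq:hyp}
 S=\Kl,\ \ p\nmid n;\qquad\text{or}\qquad S=\IK,\ \ p\equiv1\pmod n,\ \ p\nmid A_n.
\end{equation}
There is a constant $C=C(n,p)$ such that, for every $r\ge1$,
\begin{equation}\label{eq:all}
 E(q)\le C\,q^{1+\frac2{h+2}},\qquad D(q)\le C\,q^{\frac12+\frac1{h+2}}.
\end{equation}
For $S=\Kl$, these bounds also hold with $C$ replaced by $\exp(c_n\log^2(3r))$, where $c_n$ depends only on $n$.
\end{theorem}
The exponents tend to $1$ and $1/2$ as $p\to\infty$, and these limits cannot be lowered. Indeed, $E(q)\ge q-1$. If $h$ and $r$ are even, then~\eqref{eq:sym} shows that the $\sqrt q-1$ nonzero solutions of $a^{\sqrt q}=-a$ are counted by $D(q)$; such examples appear in~\cite{KRV}.

For most primes, a short additional argument extends Theorem~\ref{thm:poly} to within a logarithmic factor of the conjectured range.

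\begin{theorem}[Almost all primes]\label{thm:most}
Let $S=\Kl$. For each $n$ there is a set of primes of relative density one such that, for $p$ in this set,
\[
 E^*(q)\le q^{1/\sqrt{\log p}}\quad\text{for all }r\le\frac p{\log^2p},
 \qquad E^*(q)=0\quad\text{for all }r\le\frac{\sqrt p}{\log p}.
\]
\end{theorem}
We do not prove the conjecture itself, which asserts that $E^*(q)=0$ for every $p\ge nr$.

The arguments of~\cite{Wan,Kys} use Stickelberger's congruence to recover power traces of the parameter modulo $p$. Our use of a formal logarithm, and of cyclic carries for inverted sums, follows~\cite{Kys}. That approach yields fewer than $p$ congruences modulo $p$, and one is lost whenever $p$ divides a logarithmic coefficient. We work modulo $q$ instead. The logarithm then splits into $h$ series of power traces. We show that none of these series is zero, by exhibiting a coefficient which comes from the interaction of neighbouring base-$p$ digits. Their reductions modulo $p^j$ have $p^{hj}$ possible values but conductor only $O(p^j)$, and this leads to Theorem~\ref{thm:all}. The underlying object is the unit root of Dwork~\cite{Dwork} and Sperber~\cite{Sperber}, and the divisibility in Lemma~\ref{lem:phi} is a form of Dwork's congruences. Conductors of such series are studied in general in~\cite{KW}.

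For Theorem~\ref{thm:poly}, we show that the surviving congruences modulo $p$ define a variety whose nontrivial components have small dimension. This rests on a multiplicity estimate modelled on Shidlovskii's lemma~\cite{Shid}, in which we use the principal $\mathfrak{sl}_2$ in the spirit of Frenkel and Gross~\cite{FG}. The passage to a dimension bound adapts the proof of Bol's bound for the rank of a web~\cite{PP}.

The expansion of the logarithm occupies Sections~\ref{sec:gauss}--\ref{sec:traces}, and the dimension bound is obtained in Section~\ref{sec:mult}. Section~\ref{sec:main} completes the proofs of the three theorems. Section~\ref{sec:cons} applies them to value sets, degrees and zeta functions.

\subsection*{Notation}
We write $v_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value, with $v_p(p)=1$ and $|p|_p=1/p$. Congruences between $p$-adic numbers are taken in the valuation ring of $\overline\Q_p$. The Teichm\"uller character is $\omega$, and $\Tr(x)=\sum_{i<r}x^{p^i}$ both for $x\in\F_q$ and for its Teichm\"uller lift. The ring $\Z_p\langle z\rangle$ consists of the power series whose coefficients tend to zero. For a series in $X$, the operator $\theta$ is $X\,d/dX$, and $[X^j]$ extracts the coefficient of $X^j$.

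\section{Gauss sums and the \texorpdfstring{$p$}{p}-adic gamma function}\label{sec:gauss}
Embed $\Q(\zeta_p)$ in $\overline\Q_p$, and take $\pi$ with $\pi^{p-1}=-p$ and $\pi\equiv\zeta_p-1\pmod{\pi^2}$. Put $N=q-1$. For $0\le u\le N$, extend the base-$p$ digits $u_0,\ldots,u_{r-1}$ periodically, and set
\[
 \tilde u_i=\sum_{j\ge0}u_{i+j}p^j\in\Z_p,\qquad
 g(u)=\prod_{i=0}^{r-1}\pi^{u_i}\Gamma_p(-\tilde u_i),
\]
where $\Gamma_p$ is Morita's gamma function. For the Gauss sums $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$, the Gross--Koblitz formula~\cite{GK} reads
\begin{equation}\label{eq:GK}
 G(\omega^{-u})=-g(u)\qquad(0\le u<N).
\end{equation}

Whenever $S=\IK$, we assume $p\equiv1\pmod n$. We treat the two families together by defining an integer $d$, a root of unity $x_a$, and functions $w_c$ on $\Z_p$ for $0\le c<d$:
\begin{align*}
 S=\Kl:&\quad d=1,\quad x_a=\omega(a),\quad w_0(x)=\Gamma_p(-x)^n;\\
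 S=\IK:&\quad d=n,\quad x_a=\omega\bigl((-1)^n/a\bigr),\quad
 w_c(x)=\Gamma_p(-x)^2\,\frac{\Gamma_p((1+c+x)/n)^n}{\Gamma_p(1/n)^n}.
\end{align*}
In both cases $dh\mid p-1$, the values of $w_c$ are units, and $w_0(0)=1$.

\begin{lemma}\label{lem:gamma}
For $0\le j<p$, the function $w_c(j+pz)$ belongs to the ring
\[
 \mathcal R=\Z_p+p\Z_p\,z+p^2\Z_p\langle z\rangle.
\]
The number $\kappa=w_0'(d)/w_0(d)-w_0'(0)$ equals $-n$ for $\Kl$ and $n-2H_n$ for $\IK$.
\end{lemma}
\begin{proof}
For $x\in p\Z_p$ one has
\[
 \log\Gamma_p(x)=\lambda_0x-\sum_{i\ge1}\frac{\lambda_ix^{2i+1}}{2i(2i+1)},\qquad \lambda_0\in\Z_p,\quad p\lambda_i\in\Z_p;
\]
see~\cite[Chapter VII, \S1]{Robert}. As $p\ge5$, exponentiation gives $\Gamma_p(pz)\in\mathcal R$. The relation $\Gamma_p(x+1)=-x\Gamma_p(x)$ for units $x$ implies
\begin{equation}\label{eq:shift}
 \Gamma_p(-j-x)=\frac{\Gamma_p(-x)}{(x+1)\cdots(x+j)}\qquad(x\in p\Z_p,\ 0\le j<p).
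\end{equation}
The ring $\mathcal R$ contains $(i+pz)^{-1}$ for $0<i<p$ and is stable under affine substitutions over $\Z_p$. It therefore contains $\Gamma_p(x_0+px_1z)$ for all $x_0,x_1\in\Z_p$, which proves the first claim. Near $x=0$, the quotient $w_0(x+d)/w_0(x)$ is $(1+x)^{-n}$ for $\Kl$ and $(-(1+x)/n)^n\prod_{i=1}^n(x+i)^{-2}$ for $\IK$. Its logarithmic derivative at $0$ is $\kappa$.
\end{proof}

Given $a$, choose $\beta$ with $\beta^d=x_a$, and put
\[
 \zeta=\beta^N,\qquad \xi_i=\pi^{n/d}\beta^{p^i}\quad(i\ge0).
\]
Then $\zeta^d=1$ and $\xi_{i+r}=\zeta\xi_i$. A \emph{cycle} is a pair of $r$-periodic sequences $u_i\in\{0,\ldots,p-1\}$ and $c_i\in\{0,\ldots,d-1\}$ with $c_{i+1}\equiv c_i+u_i\pmod d$. Define
\begin{equation}\label{eq:Z}
 Z(a)=\sum_{\text{cycles}}\zeta^{-c_0}\prod_{i=0}^{r-1}(-p)^{c_{i+1}}w_{c_i}(\tilde u_i)\,\xi_i^{u_i}.
\end{equation}
Only the zero cycle contributes a unit, so $Z(a)\equiv1\pmod\pi$.

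\begin{lemma}\label{lem:Z}
If $S(a)=S(b)$, then $Z(a)\equiv Z(b)\pmod q$.
\end{lemma}
\begin{proof}
For $\Kl$, orthogonality and~\eqref{eq:GK} give
\[
 N\Kl(a)=\sum_\chi\chi^{-1}(a)G(\chi)^n=(-1)^n\bigl(Z(a)-g(N)^n\bigr),
\]
and the claim follows. For $\IK$ we use the expansion of Lin and Wan~\cite[(2.4)]{LW}, also proved in~\cite[Lemma 2.1]{Kys}:
\[
 qN\IK(a)=-N^n+(-1)^n+\sum_{\chi\ne1}\chi^n(-1)\chi^{-1}(a)G(\chi^{-n})^2G(\chi)^n.
\]
The character $\omega^{-m}$, $0<m<N$, contributes $(-1)^nx_a^{-m}g(u)^2g(m)^n$, where $0\le u<N$ and
\begin{equation}\label{eq:triple}
 nm+u=N(1+c_0),\qquad 0\le c_0<n.
\end{equation}
Modulo $q^2$ we may sum over all solutions of~\eqref{eq:triple} with $0\le m,u\le N$. Indeed, the added solutions have $u=N$ or $m=N$, and $q\mid g(N)$.

Rewrite~\eqref{eq:triple} as $nm+u+c_0=N+qc_0$. Addition in base $p$ produces carries $0\le c_i<n$, with $c_r=c_0$, such that
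\[
 nm_i+u_i+c_i=p-1+pc_{i+1}.
\]
Reduction modulo $n$ shows that $(u_i,c_i)$ is a cycle. Conversely, for any cycle these equations define integers $0\le m_i<p$. So the solutions correspond bijectively to the cycles. The same equations give
\[
 \sum_{i<r}(nm_i+u_i)=(p-1)\Bigl(r+\sum_{i<r}c_i\Bigr),\qquad
 -\tilde m_i=\frac{1+c_i+\tilde u_i}n,\qquad x_a^{-m}=\beta^u\zeta^{-1-c_0}.
\]
Hence the sum over the solutions is $(-1)^n(-p)^r\Gamma_p(1/n)^{nr}\zeta^{-1}Z(a)$. Thus $\IK(a)$ determines $\zeta^{-1}Z(a)$ modulo $q$. Reducing modulo $\pi$ recovers $\zeta$, which proves the lemma.
\end{proof}

\section{Transfer matrices and the logarithm}\label{sec:transfer}
Define an operator on $\Z_p\langle z\rangle^d$, depending polynomially on $X$, by
\[
 (\cL(X)\varphi)_c(z)=(-p)^c\sum_{j=0}^{p-1}X^j\,w_{c-j}(j+pz)\,\varphi_{c-j}(j+pz)\qquad(0\le c<d),
\]
with subscripts read modulo $d$. We identify it with its matrix in the basis indexed by pairs $(c,i)$, where $(c,i)$ stands for $z^i$ in component $c$. Abbreviate $(0,0)$ to $0$ and $(0,1)$ to $1$. Lemma~\ref{lem:gamma} and the definition give the following properties.
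\begin{enumerate}
\item[(a)] Every row except row $0$ is divisible by $p$, and the rows $(0,i)$ with $i\ge2$ are divisible by $p^2$. Modulo any power of $p$, only finitely many rows are nonzero.
\item[(b)] The entry in row $(c,i)$ and column $(c',i')$ involves only powers $X^j$ with $j\equiv c-c'\pmod d$.
\item[(c)] Row $0$ of $\cL(0)$ is $(1,0,0,\ldots)$, and
\[
 \begin{pmatrix}\cL_{00}&\cL_{01}\\ \cL_{10}&\cL_{11}\end{pmatrix}
 =\begin{pmatrix}f&\theta f\\ pf_1&p(f+\theta f_1)\end{pmatrix},\qquad
 f=\sum_{\substack{j<p\\d\mid j}}w_0(j)X^j,\quad f_1=\sum_{\substack{j<p\\d\mid j}}w_0'(j)X^j.
\]
\end{enumerate}
The last part of (a) justifies the matrix computations below. Put
\[
 y=\theta f/f,\qquad \tau=f_1/f,\qquad B=1+\theta\tau.
\]
The determinant of the matrix in (c) is $pf^2B$.

For independent variables $X_i$, let $F_{[i,j]}=(\cL(X_j)\cdots\cL(X_i))_{00}$, with $F_{[i,j]}=1$ if $j<i$. This polynomial has constant term $1$. Define
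\[
 \Phi_0=\log f(X_0),\qquad
 \Phi_l(X_0,\ldots,X_l)=\log\frac{F_{[0,l]}F_{[1,l-1]}}{F_{[0,l-1]}F_{[1,l]}}\quad(l\ge1).
\]
By (b), the total degree of each monomial of $\Phi_l$ is a positive multiple of $d$. Telescoping gives
\begin{equation}\label{eq:telescope}
 \log F_{[0,l]}=\sum_{0\le i\le j\le l}\Phi_{j-i}(X_i,\ldots,X_j).
\end{equation}

\begin{lemma}\label{lem:phi}
For $l\ge1$, we have $\Phi_l\in p^l\Z_p[[X_0,\ldots,X_l]]$. The terms of $p^{-l}\Phi_l$ in which every exponent is divisible by $d$ add up, modulo $p$, to
\[
 \tau(X_0)B(X_1)\cdots B(X_{l-1})\,y(X_l).
\]
\end{lemma}
\begin{proof}
With $M=\cL(X_{l-1})\cdots\cL(X_1)$, we have
\[
 F_{[0,l]}F_{[1,l-1]}-F_{[0,l-1]}F_{[1,l]}
 =\sum_{\alpha,\gamma\ne0}\cL_{0\alpha}(X_l)\,(M_{00}M_{\alpha\gamma}-M_{\alpha0}M_{0\gamma})\,\cL_{\gamma0}(X_0).
\]
By (a), a $2\times2$ minor of $\cL(X)$ is divisible by $p$, and by $p^2$ if it avoids row $0$. Put $\Delta_{\alpha\gamma}=\cL_{00}\cL_{\alpha\gamma}-\cL_{\alpha0}\cL_{0\gamma}$. By the Cauchy--Binet formula, the right-hand side is congruent modulo $p^{l+1}$ to
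\[
 \sum_{\alpha_1,\ldots,\alpha_l\ne0}\cL_{0\alpha_l}(X_l)\Bigl(\prod_{i=1}^{l-1}\Delta_{\alpha_{i+1}\alpha_i}(X_i)\Bigr)\cL_{\alpha_10}(X_0),
\]
and each summand is divisible by $p^l$. Also,
\[
 F_{[0,l-1]}F_{[1,l]}\equiv f(X_0)f(X_1)^2\cdots f(X_{l-1})^2f(X_l)\pmod p.
\]
Thus $p^l\mid\Phi_l$, and modulo $p^{l+1}$ the series $\Phi_l$ is the last sum divided by the last product. That product is a polynomial in the $X_i^d$. By (b), the terms with all exponents divisible by $d$ are therefore those coming from indices $\alpha_i$ which all lie in component $0$. By (a), only $\alpha_1=\cdots=\alpha_l=1$ then contributes modulo $p^{l+1}$. The formula follows from (c).
\end{proof}

\begin{lemma}\label{lem:log}
For every $a\in\F_q^\times$,
\[
 \log Z(a)\equiv\sum_{l\ge0}\sum_{i=0}^{r-1}\Phi_l(\xi_i,\ldots,\xi_{i+l})\pmod q.
\]
\end{lemma}
\begin{proof}
Let $\Theta$ multiply component $c$ by $\zeta^c$, and let $P=\Theta^{-1}\cL(\xi_{r-1})\cdots\cL(\xi_0)$. The diagonal blocks of $P$ are sums of operators $\varphi\mapsto W(z)\varphi(u+qz)$, one for each cycle. Here $u=\sum_{i<r}u_ip^i$, the series $W$ has integral coefficients, and $W(\tilde u_0)$ is the corresponding term of~\eqref{eq:Z}. The trace of such an operator is
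\[
 \sum_{i\ge0}[z^i]\,W(z)(u+qz)^i\equiv W(u)\equiv W(\tilde u_0)\pmod q.
\]
Hence $\tr P\equiv Z(a)$. All $2\times2$ minors of $P$ are divisible by $q$, so $P_{00}\tr P\equiv(P^2)_{00}$. Property (b) gives $\Theta\cL(X)\Theta^{-1}=\cL(\zeta X)$, and $\xi_{i+r}=\zeta\xi_i$. Consequently
\[
 Z(a)\equiv\frac{(P^2)_{00}}{P_{00}}=\frac{F_{[0,2r-1]}(\xi_0,\ldots,\xi_{2r-1})}{F_{[0,r-1]}(\xi_0,\ldots,\xi_{r-1})}\pmod q.
\]
By~\eqref{eq:telescope}, the logarithm of this quotient is $\sum_{j=r}^{2r-1}\sum_{l\le j}\Phi_l(\xi_{j-l},\ldots,\xi_j)$. To conclude, note that $q\mid\Phi_l$ for $l\ge r$, and that $\Phi_l(\xi_i,\ldots,\xi_{i+l})$ has period $r$ in $i$.
\end{proof}

\section{Power traces and valuation bounds}\label{sec:traces}
\begin{proposition}[Expansion in power traces]\label{prop:traces}
There are numbers $\nu_m\in\Z_p$, indexed by the positive integers prime to $p$ and independent of $r$ and $a$, with the following properties.
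\begin{enumerate}
\item If $1\le k\le h$ and $m\equiv k\pmod h$, then $|\nu_m|_p\le k/m$.
\item We have
\[
 \log Z(a)\equiv\sum_{k=1}^h\pi^{nk}L_k(a)\pmod q,\qquad
 L_k(a)=\sum_{m\equiv k\ (\mathrm{mod}\ h)}\nu_m\Tr(x_a^m)\in\Z_p.
\]
\item If $m=k_0+k_1p+\cdots+k_lp^l$ with all $k_i\ge1$ and $\sum k_i\le h$, then
\[
 \nu_m\equiv[X_0^{dk_0}\cdots X_l^{dk_l}]\,\Phi_l\pmod{p^{l+1}}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a term $\phi X_0^{e_0}\cdots X_j^{e_j}$ of $\Phi_j$, and write
\[
 \sum e_i=dk',\qquad \sum e_ip^i=dmp^t,\qquad p\nmid m.
\]
We say that the term belongs to $m$. Since $dh\mid p-1$, we have $k'\equiv m\pmod h$. Write $k'=k+bh$ with $1\le k\le h$ and $b\ge0$. The term contributes $\pi^{nk}\cdot\phi\pi^{nhb}\Tr(x_a^m)$ to the sum in Lemma~\ref{lem:log}, and $\pi^{nh}$ is a positive integral power of $-p$. Let $\nu_m$ be the sum of the numbers $\phi\pi^{nhb}$ over all terms belonging to $m$.

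If $j\ge1$, then $|\phi|_p\le p^{-j}$ and $m\le k'p^j$. If $j=0$, then $m=k'p^{-t}$, and $|\phi|_p\le p^t$ because $\theta\Phi_0=y$ is integral. These bounds show that the numbers $\phi\pi^{nhb}$ tend to zero, so they may be summed in any order. They also give
\[
 |\phi\pi^{nhb}|_p\le\frac{k+bh}{mp^b}\le\frac km\le1.
\]
This proves (1) and (2).

In (3), we have $k=\sum k_i$, and the numbers $dk_i$ are the base-$p$ digits of $dm$. For a term belonging to $m$, let $\gamma$ be the sum of the carries needed to write $\sum e_ip^i$ in base $p$. Then $dk'=dk+(p-1)\gamma$, so the term contributes $\phi(-p)^{n\gamma/d}$ to $\nu_m$. If $j\ge l+t$, then $v_p(\phi)\ge j$. The contribution then vanishes modulo $p^{l+1}$ unless $j=l$ and $t=\gamma=0$, which gives the stated monomial. If $j<l+t$, the carry into position $i$, for $j<i\le l+t$, is $\lfloor dmp^{t-i}\rfloor\ge d$. The contribution then has valuation at least $v_p(\phi)+2(l+t-j)$. This exceeds $l$, since $v_p(\phi)\ge j$ for $j\ge1$ and $v_p(\phi)\ge-t$ for $j=0$.
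\end{proof}

The numbers $nk/(p-1)$, $1\le k\le h$, are distinct modulo $\Z$. Lemma~\ref{lem:Z} and part (2) therefore give
\begin{equation}\label{eq:separate}
 S(a)=S(b)\quad\Longrightarrow\quad v_p\bigl(L_k(a)-L_k(b)\bigr)\ge r-\frac{nk}{p-1}\qquad(1\le k\le h).
\end{equation}
Define rational numbers $y_k$ by
\[
 J(T)=\sum_{j\ge0}\frac{T^j}{(j!)^n},\qquad \frac{\theta J}J=\sum_{k\ge1}y_kT^k.
\]
For $S=\Kl$, formula~\eqref{eq:shift} shows that $f\equiv J\pmod{X^p}$. Parts (1) and (3) give $L_k(a)\equiv(y_k/k)\Tr(a^k)\pmod p$. We thus recover the congruences behind Wan's theorem:
\begin{equation}\label{eq:first}
 \Kl(a)=\Kl(b)\quad\Longrightarrow\quad y_k\bigl(\Tr(a^k)-\Tr(b^k)\bigr)=0\ \text{ in }\F_p\qquad\Bigl(1\le k<\frac{p-1}n\Bigr).
\end{equation}
When $p\mid y_k$, this says nothing. The next lemma shows that the series $L_k$ is nevertheless nonzero. Put
\[
 l_k=\min\{v_p(\nu_m):m\equiv k\pmod h\}.
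\]

\begin{lemma}[Nonvanishing]\label{lem:level}
Assume~\eqref{eq:hyp}. Then $l_k\le k-1$ for $1\le k\le h$. If $S=\Kl$, then also $l_k\le2n\log k$.
\end{lemma}
\begin{proof}
Since $\nu_1\equiv w_0(d)\pmod p$, we have $l_1=0$. Let $k\ge2$. Write $B_i=[X^{di}]B$, and let $\Sigma$ be the set of $i$ with $1\le i<h$ for which $B_i$ is a unit. For such $i$ the coefficient $[X^{di}]\tau=B_i/(di)$ is also a unit, and so is $[X^d]y=dw_0(d)$. Suppose that $k-1=k_0+\cdots+k_{l-1}$ with all $k_i\in\Sigma$, and put $k_l=1$. Lemma~\ref{lem:phi} and Proposition~\ref{prop:traces}(3) show that $v_p(\nu_m)=l$ for $m=\sum k_ip^i$. Hence $l_k\le l$. Now $B_1=dw_0(d)\kappa$ is a unit by Lemma~\ref{lem:gamma} and~\eqref{eq:hyp}. So $1\in\Sigma$, and the first bound follows.

Let $S=\Kl$. By~\eqref{eq:shift}, we have $w_0'(j)=(w_0'(0)-nH_j)/(j!)^n$ for $j<p$, where $H_0=0$. It follows that $\theta^n-X$ annihilates both $f$ and $f\log X+f_1=f(\log X+\tau)$ modulo $X^p$. Leibniz's rule gives
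\[
 \sum_{i=1}^n\binom ni(\theta^{i-1}B)(\theta^{n-i}f)\equiv0\pmod{X^p}.
\]
Let $1\le U<h$, and let $V$ be the largest element of $\Sigma$ with $V\le U$. For $0\le t\le U$, take the coefficient of $X^t$ and multiply by $(t!)^n$. We obtain
\[
 \sum_{j=0}^VB_j\,\bigl(t(t-1)\cdots(t-j+1)\bigr)^n\sum_{i=1}^n\binom nij^{i-1}(t-j)^{n-i}\equiv0\pmod p.
\]
This polynomial in $t$ has degree $nV+n-1$, unit leading coefficient $nB_V$, and $U+1$ roots modulo $p$. Hence $U\le nV+n-2\le(2n-2)V$. Starting from $k-1$, repeatedly subtract the largest available element of $\Sigma$. Each step multiplies the remainder by at most $1-1/(2n-2)$. We reach zero in at most $(2n-2)\log k+1\le2n\log k$ steps.
\end{proof}

\section{A multiplicity estimate and a dimension bound}\label{sec:mult}
The next result shows that an exponential polynomial with few frequencies cannot vanish at all indices $k$ for which $p\nmid y_k$. For a fixed number of frequencies, its bounds are polynomial in the degree $\mu$.

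\begin{proposition}[Multiplicity estimate]\label{prop:mult}
Let $s,\mu\ge1$, put $R=\binom{\mu+n-1}{n-1}^s$ and $K=2R^2$, and let $\K$ be a field of characteristic $p>5nR^2$. Let $z_1,\ldots,z_s\in\K^\times$ be distinct, and let $Q_1,\ldots,Q_s\in\K[X]$ have degree less than $\mu$. If
\[
 y_k\sum_{i=1}^sQ_i(k)z_i^k=0\qquad(1\le k\le K),
\]
then all $Q_i$ are zero.
\end{proposition}
\begin{proof}
Introduce variables $Y_{ij}$ for $1\le i\le s$ and $0\le j<n$. Let $M$ be the space of polynomials over $\K$ which are homogeneous of degree $\mu$ in each block $(Y_{ij})_j$. Then $\dim M=R$, and $R>s\mu(n-1)$. Define derivations by
\[
 \sN Y_{ij}=Y_{i,j+1},\qquad \sN'Y_{ij}=j(n-j)Y_{i,j-1},\qquad \sH Y_{ij}=(2j+1-n)Y_{ij},
\]
where $Y_{in}=Y_{i,-1}=0$. They form an $\mathfrak{sl}_2$-triple with $[\sN,\sN']=\sH$. Put
\[
 \sE=\sum_iz_iY_{i0}\frac\partial{\partial Y_{i,n-1}},\qquad \sA=\sN+T\sE,\qquad \nabla=\theta+\sA,
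\]
where $\theta=T\,\partial/\partial T$. Let $\ev$ be the $\K[T]$-algebra homomorphism to $\K[T]/(T^{K+1})$ which sends $Y_{ij}$ to $(\theta^jJ)(z_iT)$. Since $\theta^nJ=TJ$, we have $\ev\circ\nabla=\theta\circ\ev$. The element
\[
 P=\Bigl(\prod_iY_{i0}^\mu\Bigr)\sum_iQ_i(\nabla)\frac{Y_{i1}}{Y_{i0}}
\]
lies in $M[T]$ and has degree less than $\mu$ in $T$. The hypothesis says that $\ev(P)=0$.

Let $\mathcal N$ be the $\K(T)$-span of all $\nabla^jP$, and let $\rho\le R$ be its dimension. Write
\[
 P\wedge\nabla P\wedge\cdots\wedge\nabla^{\rho-1}P=\Delta(T)\,\Xi,
\]
where $\Xi\in(\bigwedge^\rho M)[T]$ has coprime coordinates and $\Delta\ne0$. If $P=0$, we take $\Delta=\Xi=1$. Both $\Delta$ and $\Xi$ have degree at most $R(\mu+R)\le K$. All our operators act on $\bigwedge^\rho M$ by Leibniz's rule.

\emph{Step 1: $\Xi$ is independent of $T$.} Give $Y_{ij}$ the weight $2j+1-n$ and $T$ the weight $2n$. Then $\theta$ preserves weights and $\sA$ raises them by $2$. The weights of $\bigwedge^\rho M$ have absolute value at most $R^2$, so those of $\Xi$ are at most $R^2+2nK<p$.

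Since $\mathcal N$ is stable under $\nabla$ and the coordinates of $\Xi$ are coprime, $\nabla\Xi=c\,\Xi$ for some $c\in\K[T]$. Comparison of the highest weights shows that $c$ is constant, because $2n>2$. As $\sN\Xi(0)=c\,\Xi(0)$ with $\Xi(0)\ne0$ and $\sN$ nilpotent, $c=0$. Let $\Xi^-$ and $\Xi^+$ be the components of $\Xi$ of lowest weight $w^-$ and highest weight $w^+$. The equation $\nabla\Xi=0$ gives
\[
 \theta\Xi^-=0,\qquad \sA\Xi^+=0,\qquad \theta\Xi^+\in\operatorname{im}\sA.
\]
Since $K<p$, the first equation shows that $\Xi^-$ is a weight component of $\Xi(0)$. Thus $\sN\Xi^-=0$. Let $l\le R^2$ be maximal with $(\sN')^l\Xi^-\ne0$. Then
\[
 0=\sN(\sN')^{l+1}\Xi^-=(l+1)(w^--l)(\sN')^l\Xi^-.
\]
Both integer factors have absolute value less than $p$, so $w^-=l\ge0$.

Now work over an algebraic closure of $\K(T)$. On the span of the $i$th block of variables, $\sA$ has characteristic polynomial $X^n-z_iT$, which has distinct roots. On this span $\tr(\sH\sA^j)=0$ for $0\le j<n$. Hence $\sH$ has zero diagonal in an eigenbasis of $\sA$, and $\sH=[\sA,\mathsf C]$ for a linear map $\mathsf C$ preserving each block. This relation persists on $\bigwedge^\rho M$, where $\sA$ is again diagonalizable. It follows that $\sH\Xi^+=\sA\mathsf C\Xi^+$, and
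\[
 w^+\Xi^+=2n\,\theta\Xi^++\sH\Xi^+\in\ker\sA\cap\operatorname{im}\sA=0.
\]
So $p\mid w^+$. As $0\le w^-\le w^+<p$, we get $w^-=w^+=0$. Therefore $\Xi=\Xi^-$ is constant.

\emph{Step 2: separation of $\sN$ and $\sE$.} By Step 1, $\mathcal N=M_0\otimes\K(T)$ for a subspace $M_0\subset M$. For $F\in M_0$ we have $\nabla F=\sN F+T\sE F\in\mathcal N$. Thus $M_0$ is stable under both $\sN$ and $\sE$. It also contains $P|_{T=0}$. By Cramer's rule, $\Delta F$ is a $\K[T]$-linear combination of the $\nabla^jP$, so $\Delta\ev(F)=0$. Since $\deg\Delta\le K$, the element $\ev(F)$ is not a unit. In other words, every $F\in M_0$ vanishes at the point $o$ where all $Y_{i0}=1$ and the other variables are zero.

Let $\iota$ be the algebra homomorphism to $\K[t,u]$ given by
\[
 \iota(Y_{ij})=(e^{u\sE}e^{t\sN}Y_{ij})(o)=\partial_t^j\Bigl(1+\frac{z_iut^{n-1}}{(n-1)!}\Bigr).
\]
Because $s\mu(n-1)<p$, the exponential series terminate on $M$ before degree $p$, and Leibniz's rule gives $\iota(F)=(e^{u\sE}e^{t\sN}F)(o)$ for all $F\in M$. Hence $\iota(M_0)=0$. We also have $\iota\circ\sN=\partial_t\circ\iota$. Applying $\iota$ to $P|_{T=0}$ yields
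\[
 \sum_iQ_i(\partial_t)\frac{\partial_t\,\iota(Y_{i0})}{\iota(Y_{i0})}=0.
\]
The coefficient of $u^k$ shows that $\sum_iz_i^kQ_i(\partial_t)$ annihilates $t^{(n-1)k-1}$ for all $k\ge1$. If $\mu\le k<\mu+s$, then $\mu-1\le(n-1)k-1<p$, so the derivatives of this monomial of orders less than $\mu$ are linearly independent. Thus $\sum_iz_i^kQ_i=0$ for $s$ consecutive values of $k$. By Vandermonde's determinant, every $Q_i$ is zero.
\end{proof}

\begin{proposition}[Dimension bound]\label{prop:dim}
Let $s\ge1$ and $\mu=4r^2$, and let $R$, $K$ and $p$ be as in Proposition~\ref{prop:mult}. Let $m\le2r$ and $\epsilon_1,\ldots,\epsilon_m\in\F_p^\times$, and let $V\subset\mathbb A^m$ be defined over $\overline\F_p$ by
\[
 y_k\sum_{i=1}^m\epsilon_iz_i^k=0\qquad(1\le k\le K).
\]
If an irreducible component $W$ of $V$ contains a point with distinct nonzero coordinates, then $\dim W\le m/(s+1)$.
\end{proposition}
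\begin{proof}
Let $\K$ be the function field of $W$. The $z_i$ are distinct nonzero elements of $\K$, and the differentials $dz_i$ span a $\K$-space of dimension $\dim W$. Partition the indices with $dz_i\ne0$ into classes $I_1,\ldots,I_b$ according to the line $\K\,dz_i$. Then $b\ge\dim W$, so it suffices to show that each class has more than $s$ elements.

For each class $I_g$, choose a coordinate $t_g$ in it. On the subfield $\K_g=\{x:dx\in\K\,dt_g\}$, define $\delta_g$ by $dx=(\delta_gx)\,dt_g$. Applying $d$ gives $d(\delta_gx)\wedge dt_g=0$, so $\delta_g$ is a derivation of $\K_g$ into itself. Consider the vectors
\[
 \gamma_g=\Bigl(y_k\sum_{i\in I_g}\epsilon_iz_i^k\Bigr)_{1\le k\le K},
\]
and let $U_j$ be the $\K$-span of all $\delta_g^i\gamma_g$ with $1\le g\le b$ and $1\le i\le j$. Every derivation of $\K$ annihilates $\sum_g\gamma_g$. Applying $j\ge1$ derivations $\partial_1,\ldots,\partial_j$ in turn gives
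\[
 \sum_g(\partial_1t_g)\cdots(\partial_jt_g)\,\delta_g^j\gamma_g\in U_{j-1}.
\]
Fix $g$ and let $j\ge b$. The differentials $dt_1,\ldots,dt_b$ are pairwise nonproportional. We can therefore choose the $\partial_i$ so that none annihilates $t_g$, while each other $t_{g'}$ is annihilated by at least one. Then $\delta_g^j\gamma_g\in U_{j-1}$. Consequently, every $U_j$ lies in $U_{b-1}$, whose dimension is at most $b(b-1)$.

For each $g$ there is thus a relation $\sum_{j=1}^ec_j\delta_g^j\gamma_g=0$ with $c_j\in\K$, $c_e\ne0$ and $e\le b(b-1)+1<\mu$. For $i\in I_g$, induction shows that $z_i^{-k}\delta_g^j(z_i^k)$ is a polynomial in $k$ of degree $j$, with leading coefficient $(\delta_gz_i/z_i)^j\ne0$. The relation therefore reads
\[
 y_k\sum_{i\in I_g}Q_i(k)z_i^k=0\qquad(1\le k\le K),
\]
with polynomials $Q_i$ of degree exactly $e$. If $|I_g|\le s$, this contradicts Proposition~\ref{prop:mult}, applied with $|I_g|$ in place of $s$.
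\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
\subsection{The polynomial range}
We use B\'ezout's inequality in the following form~\cite[Proposition 2.3]{HS}. If an affine variety $W$ is intersected with any number of hypersurfaces of degree at most $K$, the degrees of the resulting components add up to at most $K^{\dim W}\deg W$. In particular, $W$ has at most $p^{\dim W}\deg W$ points with coordinates in $\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $s=\lfloor4/\varepsilon\rfloor$ and $\mu=4r^2$. Then $R\le(5r^2)^{(n-1)s}$, and so
\[
 5nR^2\le(3r)^{4ns}\le p^{\varepsilon/4}.
\]
In particular, $p>5nR^2$, $K<(p-1)/n$ and $p>r$.

Fix divisors $r_1,r_2$ of $r$, and consider the pairs $(a,b)$ counted by $E^*(q)$ in which $a$ and $b$ have degrees $r_1$ and $r_2$ over $\F_p$. Put $m=r_1+r_2$. The point
\[
 (a,a^p,\ldots,a^{p^{r_1-1}},b,b^p,\ldots,b^{p^{r_2-1}})
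\]
has distinct nonzero coordinates. By~\eqref{eq:first}, it lies on the variety $V$ of Proposition~\ref{prop:dim} whose first $r_1$ coefficients are $r/r_1$ and whose other coefficients are $-r/r_2$. It therefore lies on a component of dimension at most $2r/(s+1)$. The degrees of all components of $V$ add up to at most $K^m$.

Choosing bases of $\F_{p^{r_1}}$ and $\F_{p^{r_2}}$ over $\F_p$ gives an invertible linear change of coordinates which takes all these points into $\F_p^m$. Summing over $r_1$ and $r_2$, we obtain
\[
 E^*(q)\le r^2K^{2r}p^{2r/(s+1)}\le(2K)^{2r}q^{\varepsilon/2}\le q^\varepsilon.\qedhere
\]
\end{proof}

\subsection{All extension degrees}
We need the Weil bound for Galois rings, due to Kumar, Helleseth and Calderbank~\cite{KHC}. Let $\chi_0$ be a faithful character of $\Z/p^j\Z$, and let $P=\sum_{p\nmid m}c_mX^m$ be a nonzero polynomial over $\Z/p^j\Z$. With $\omega(0)=0$, the bound is
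\begin{equation}\label{eq:weil}
 \Bigl|\sum_{a\in\F_q}\chi_0\Bigl(\sum_mc_m\Tr(\omega(a)^m)\Bigr)\Bigr|\le(\delta-1)\sqrt q,\qquad
 \delta=\max_{c_m\ne0}mp^{\,j-1-v_p(c_m)}.
\end{equation}
Assume~\eqref{eq:hyp}, and put $\Lambda=\max_kl_k$. This is finite by Lemma~\ref{lem:level} and does not depend on $r$. For $j\ge1$, define
\[
 \Psi_j(a)=\bigl(p^{-l_k}L_k(a)\bmod p^j\bigr)_{1\le k\le h}\in(\Z/p^j\Z)^h.
\]

\begin{lemma}\label{lem:equi}
Every nontrivial character $\chi$ of $(\Z/p^j\Z)^h$ satisfies
\[
 \Bigl|\sum_{a\in\F_q^\times}\chi(\Psi_j(a))\Bigr|\le hp^{\Lambda+j-1}\sqrt q.
\]
\end{lemma}
\begin{proof}
Write $\chi(u_1,\ldots,u_h)=\chi_0(\sum t_ku_k)$. As $a$ varies, $x_a$ runs once through the nonzero Teichm\"uller representatives. Apart from the term at $0$, the sum is therefore that of~\eqref{eq:weil}, with $c_m=t_kp^{-l_k}\nu_m$ for $m\equiv k\pmod h$. Some $t_k$ is nonzero, so some $c_m$ is nonzero by the definition of $l_k$. Proposition~\ref{prop:traces}(1) shows that only finitely many $c_m$ are nonzero and that $\delta\le hp^{\Lambda+j-1}$.
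\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We prove~\eqref{eq:all} with $C=2h^2p^{2\Lambda+n}$. Put $Q=q^{1/(h+2)}$ and $j=\lfloor r/(h+2)\rfloor+1$, so that $p^{j-1}\le Q\le p^j$. If $j+\Lambda+n>r$, then $q\le p^{\Lambda+n}Q$ and both bounds are trivial. Otherwise,~\eqref{eq:separate} shows that $S(a)=S(b)$ implies $\Psi_j(a)=\Psi_j(b)$. Orthogonality and Lemma~\ref{lem:equi} then give
\[
 E(q)\le p^{-hj}\sum_\chi\Bigl|\sum_a\chi(\Psi_j(a))\Bigr|^2
 \le q^2Q^{-h}+h^2p^{2\Lambda}qQ^2\le CqQ^2.
\]

Suppose that $\deg S(a)<h$. By~\eqref{eq:sym}, there is an element $\eta\in\F_p^\times$ of prime order $\ell\mid h$ with $S(\eta a)=S(a)$. Since $L_k(\eta a)=\omega(\eta)^{\pm k}L_k(a)$, the $k$th coordinate of $\Psi_j(a)$ vanishes whenever $\ell\nmid k$. There are at least $h/2$ such indices. By orthogonality on these coordinates, the number of such $a$ for a given $\ell$ is at most
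\[
 qQ^{-h/2}+hp^\Lambda Q\sqrt q\le2hp^\Lambda Q\sqrt q.
\]
Summing over $\ell$ gives $D(q)\le CQ\sqrt q$.

Finally, let $S=\Kl$. Then $\Lambda\le2n\log p$, so $\log C=O_n(\log^2p)$. This proves the last assertion when $p<(3r)^{256n}$. For larger $p$, Theorem~\ref{thm:poly} gives $E^*(q)\le\sqrt q$, and hence $E(q)\le rq+\sqrt q$. If $\deg\Kl(a)<h$, take $\eta$ as above. Either $(a,\eta a)$ is counted by $E^*(q)$, or an automorphism of $\F_p(a)$ sends $a$ to $\eta a$. In the second case the automorphism has order $\ell$, so $\ell\mid r$ and $a^\ell\in\F_{p^{r/\ell}}$. Thus
\[
 D(q)\le\sqrt q+\sum_{\ell\mid r}\ell q^{1/\ell}\le(r+1)\sqrt q.\qedhere
\]
\end{proof}

\subsection{Almost all primes}
\begin{proof}[Proof of Theorem~\ref{thm:most}]
Put $N_k=(k!)^ny_k$. The definition of $y_k$ gives $\sum_{i=1}^k\binom ki^nN_i=k$, so the $N_k$ are integers. By Laguerre's theorem, $(1/j!)_{j\ge0}$ is a multiplier sequence~\cite{PS}. Applying it $n-1$ times to $e^T$ shows that $J$ has only real zeros. Since $J$ has positive coefficients and order $1/n<1$, we have $J=\prod_i(1+\rho_iT)$ with $\rho_i>0$ and $\sum\rho_i=1$. Hence $|y_k|=\sum\rho_i^k$, and $1\le|N_k|\le(k!)^n$. If $e_p(K)$ is the number of $k\le K$ with $p\mid N_k$, it follows that
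\begin{equation}\label{eq:average}
 \sum_{x<p\le2x}e_p(K)\le nK^2\qquad(K\le x).
\end{equation}

Suppose that $2r<(p-1)/n$. For nonconjugate $a$ and $b$, the fraction
\[
 \prod_{i<r}\frac{1-a^{p^i}T}{1-b^{p^i}T}
\]
is in lowest terms, so it determines both Frobenius orbits. A quotient of polynomials of degree at most $r$ is determined by its expansion modulo $T^{2r+1}$. Here that expansion is determined by the numbers $\Tr(a^k)-\Tr(b^k)$ for $k\le2r$, and in particular these are not all zero. Thus~\eqref{eq:first} gives
\begin{equation}\label{eq:pade}
 E^*(q)\le r^2\bigl(p^{e_p(2r)}-1\bigr)\le p^{3e_p(2r)}.
\end{equation}

Let $x$ be large. By~\eqref{eq:average}, all but $O_n(x/\log^2x)$ primes in $(x,2x]$ have $e_p(3\sqrt x/\log x)=0$. For these,~\eqref{eq:pade} proves the second assertion. Next, divide~\eqref{eq:average} by $K$ and sum over the powers of two $K\le8x/\log^2x$. We find that, outside a set of $O_n(x/\log^{4/3}x)$ primes, $e_p(K)\le K(\log x)^{-2/3}$ for all these $K$. Then $e_p(2r)\le4r(\log x)^{-2/3}$ for every $r\le p/\log^2p$, and~\eqref{eq:pade} proves the first assertion. Both exceptional sets have size $o(x/\log x)$.
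\end{proof}

\section{Consequences}\label{sec:cons}
Let $V(q)$ be the number of distinct values of $S$ on $\F_q^\times$.

\begin{corollary}\label{cor:values}
Under~\eqref{eq:hyp}, we have $V(q)\gg_{n,p}q^{h/(h+2)}$ for all $r$. For $S=\Kl$ and fixed $n$,
\[
 \frac{\log V(q)}{\log q}\longrightarrow1\qquad\text{as }p\to\infty,\text{ uniformly in }r\ge1,
\]
and $V(q)=q/r+O(\sqrt q)$ if $p\ge(3r)^{256n}$.
\end{corollary}
\begin{proof}
The Cauchy--Schwarz inequality gives $V(q)\ge(q-1)^2/E(q)$. The first two claims follow from Theorem~\ref{thm:all}, since $\log^2(3r)/r$ is bounded. For the last claim, there are $q/r+O(\sqrt q)$ Frobenius orbits, and $E^*(q)\le\sqrt q$ by Theorem~\ref{thm:poly}.
\end{proof}

In the polynomial range we also obtain the degree formula expected from~\cite{KRV}, in the form used in~\cite{Kys}. If $X^e+c_1X^{e-1}+\cdots+c_e$ is the minimal polynomial of $a$ over $\F_p$, let $g_a$ be the greatest common divisor of the indices $k$ with $c_k\ne0$.

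\begin{corollary}
If $0<\varepsilon\le1$ and $p\ge(3r)^{64n/\varepsilon^2}$, then
\[
 \deg\Kl(a)=\frac{p-1}{\gcd(ng_a,p-1)}
\]
for all but at most $q^\varepsilon$ elements $a\in\F_q^\times$.
\end{corollary}
\begin{proof}
Suppose that $a$ occurs in no pair counted by $E^*(q)$. Then $\sigma_t$ fixes $\Kl(a)$ exactly when $t^na$ and $a$ have the same minimal polynomial, that is, when $t^{ng_a}=1$.
\end{proof}

The case $n=2$ produces many isogeny classes of Jacobians within one explicit family of curves.

\begin{corollary}
For fixed $p\ge5$, the curves $Y^p-Y=X+a/X$ with $a\in\F_q^\times$ have $\gg_pq^{(p-1)/(p+3)}$ distinct zeta functions over $\F_q$.
\end{corollary}
\begin{proof}
For the smooth projective model, the numerator of the zeta function is
\[
 \prod_{t\in\F_p^\times}\bigl(1+\Kl(t^2a)T+qT^2\bigr).
\]
Thus $-\Kl(a)=\alpha+q/\alpha$ for one of its reciprocal roots $\alpha$. Each zeta function therefore accounts for at most $p-1$ values of $\Kl(a)$, and Corollary~\ref{cor:values} applies with $h=(p-1)/2$.
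\end{proof}

\begin{thebibliography}{99}
\bibitem{Dwork}
B. Dwork, \emph{Bessel functions as $p$-adic functions of the argument}, Duke Math. J. \textbf{41} (1974), 711--738.
\bibitem{Fisher}
B. Fisher, \emph{Distinctness of Kloosterman sums}, Contemp. Math. \textbf{133} (1992), 81--102.
\bibitem{FG}
E. Frenkel and B. H. Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. (2) \textbf{170} (2009), 1469--1512.
\bibitem{GK}
B. H. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. (2) \textbf{109} (1979), 569--581.
\bibitem{HS}
J. Heintz and C. P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing, 1980, 262--272.
\bibitem{KRV}
K. Kononen, M. Rinta-aho and K. V\"a\"an\"anen, \emph{On the degree of a Kloosterman sum as an algebraic integer}, preprint, 2011, arXiv:1107.0188.
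\bibitem{KW}
M. Kosters and D. Wan, \emph{Genus growth in $\Z_p$-towers of function fields}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1481--1494.
\bibitem{KHC}
P. V. Kumar, T. Helleseth and A. R. Calderbank, \emph{An upper bound for Weil exponential sums over Galois rings and applications}, IEEE Trans. Inform. Theory \textbf{41} (1995), 456--468.
\bibitem{Kys}
D. Kyselov, \emph{Distinctness and algebraic degrees of inverted Kloosterman sums}, preprint, 2026, arXiv:2610.25443.
\bibitem{Lin}
X. Lin, \emph{Distinctness of the generalized $n$-dimensional Kloosterman sums}, preprint, 2026, arXiv:2607.04177.
\bibitem{LW}
X. Lin and D. Wan, \emph{On algebraic degrees of inverted Kloosterman sums}, Finite Fields Appl. \textbf{99} (2024), article 102477.
\bibitem{PP}
J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, IMPA Monographs 2, Springer, 2015.
\bibitem{PG}
C. Perret-Gentil, \emph{Exponential sums over finite fields and the large sieve}, arXiv:1703.06965.
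\bibitem{PS}
G. P\'olya and I. Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. \textbf{144} (1914), 89--113.
\bibitem{Robert}
A. M. Robert, \emph{A course in $p$-adic analysis}, Graduate Texts in Mathematics 198, Springer, 2000.
\bibitem{Shid}
A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.
\bibitem{Sperber}
S. Sperber, \emph{Congruence properties of the hyperkloosterman sum}, Compositio Math. \textbf{40} (1980), 3--33.
\bibitem{Wan}
D. Wan, \emph{Minimal polynomials and distinctness of Kloosterman sums}, Finite Fields Appl. \textbf{1} (1995), 189--203.
\end{thebibliography}
\end{document}
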